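\documentclass[a4paper, 11pt]{amsart}
\title[A short proof of the BG inequality for hypersurfaces]
{A short proof of the strong Bogomolov--Gieseker inequality for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We give a short proof of Koseki's strong Bogomolov--Gieseker inequality
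for slope semistable sheaves on smooth hypersurfaces.
A linear projection and its Galois closure take the place of tilt-stability.
The proof gives a better bound, and it is the same in every characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
For a sheaf $E$ of positive rank on a smooth polarized variety $(X, H)$
of dimension $n \geq 2$, put
\[
\mu(E):=\frac{H^{n-1}\ch_1(E)}{H^n\ch_0(E)}, \qquad
\xi(E):=\frac{H^{n-2}\ch_2(E)}{H^n\ch_0(E)}.
\]
In characteristic zero, the Bogomolov--Gieseker (BG) inequality
\cite{bog78, gie79} says that $\xi(E) \leq \mu(E)^2/2$
when $E$ is slope semistable.
Koseki \cite[Theorem 1.2]{kos23a} found an improvement
that holds on all smooth hypersurfaces at once.
For $\mu(E) \in [0, 1]$ it reads $\xi(E) \leq \Xi(\mu(E))$, where
\[
\Xi(t):=
\begin{cases}
\frac{1}{3}t^2-\frac{1}{12}t & (t \in [0, 1/2]), \\
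\frac{1}{3}t^2+\frac{5}{12}t-\frac{1}{4} & (t \in [1/2, 1]).
\end{cases}
\]
His theorem covers every $n \geq 2$ in characteristic zero,
and $n=2$ in positive characteristic.
We prove the following stronger statement
by a direct argument with coherent sheaves.

\begin{thm}[Theorem \ref{thm:hyper}] \label{thm:hyperintro}
Let $X \subset \bP^{n+1}$ be a smooth hypersurface
of dimension $n \geq 2$ and any degree,
over an algebraically closed field of any characteristic,
and let $H$ be the hyperplane class.
Every slope semistable sheaf $E$ on $X$ with $\mu(E) \in [0, 1]$ satisfies
\[
\xi(E) \leq \mu(E)^2-\frac{1}{2}\mu(E).
\]
\end{thm}

This contains Koseki's theorem, because
\[
\Xi(t)-\left(t^2-\frac{t}{2}\right)=
\begin{cases}
t(5-8t)/12 & (t \in [0, 1/2]), \\
(1-t)(8t-3)/12 & (t \in [1/2, 1])
\end{cases}
\]
vanishes at $t=0, 1$ and is positive in between.
Equality holds in Theorem \ref{thm:hyperintro} for $\mcO_X$ and $\mcO_X(1)$,
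and for the line bundle $\mcO(1, 0)$ on a quadric surface.

Koseki's proof relies on a bound for $\bP^3$, namely
$\xi(E) \leq \Theta(\mu(E))$ with
$\Theta(t):=\max\{-t/4, (5t-3)/4\}$ \cite[Theorem 1.1]{kos23a}.
Ours does not, but a short supplement recovers that bound too.

\begin{thm}[Theorem \ref{thm:P3}] \label{thm:P3intro}
In any characteristic, every slope semistable sheaf $E$ on $\bP^3$
with $\mu(E) \in [0, 1]$ satisfies
\[
\xi(E) \leq \frac{3}{2}\mu(E)^2-\mu(E).
\]
\end{thm}

The convex function $3t^2/2-t$ agrees with $\Theta$ at $t=0, 1/2, 1$,
so it is at most $\Theta$ on $[0, 1]$.
Both theorems extend to tilt-semistable objects (Corollary \ref{cor:tilt}),
as do their counterparts in \cite{kos23a}.

\subsection{Idea of proof}
Let $d$ be the degree of $X$,
and let $\pi \colon X \to \bP^n$ be the projection from a general point.
We compare $\pi_*E$ with the sheaves $E, E(-1), \dots, E(1-d)$ in two ways.

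(1) By Riemann--Roch, the numerical invariants of $\pi_*E$
are the sums of those of these $d$ sheaves.

(2) On the Galois closure of $\pi$,
the equation of $X$ splits into linear factors.
The pull-back of $\pi_*E$ therefore has a filtration
whose quotients are pull-backs of the same $d$ sheaves.
These quotients are semistable,
so they bound the instability of $\pi_*E$.

Together, (1) and (2) carry the inequality
from the Harder--Narasimhan factors of $\pi_*E$ to $E$ without loss.
Thus the theorem for $\bP^n$ implies the theorem
for all smooth hypersurfaces in $\bP^{n+1}$.
By the Mehta--Ramanathan restriction theorem,
this in turn implies the theorem for $\bP^{n+1}$.
The induction starts on $\bP^2$, from the inequality $\chi(E(-1)) \leq 0$.
The classical BG inequality is not used,
and for surfaces no restriction theorem is needed.

\subsection{Relation with the existing works}
The proof in \cite{kos23a} combines wall-crossing in tilt-stability,
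the restriction method of Feyzbakhsh \cite{fey22} and Li \cite{li19},
bounds on quadric and quartic surfaces,
and the inequality for $\ch_3$ on $\bP^3$ \cite{bmt14, mac14}.
The parabola $t^2-t/2$ already occurs in \cite[Lemma 3.3]{kos23a},
as the limit of the range in which that restriction method
applies to hyperplane sections.
The input needed there for $n \geq 3$ in positive characteristic
is supplied in \cite{kos23b}.
For particular hypersurfaces, tilt-stability gives better bounds than ours;
see \cite{li19, xu25} for the quintic threefold.

Our tools have precedents.
Finite projections to $\bP^n$ are a standard device in boundedness questions
\cite{sim94, lan21}.
Anghel--Chindea \cite{ac26} use finite maps to $\bP^2$
together with the variance of Harder--Narasimhan slopes,
for a different purpose.
Biswas--Parameswaran \cite{bp21} filter the pull-back of a direct image
by means of the components of a fiber product, for Galois covers of curves.
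Lemma \ref{lem:sub} is also analogous to the bounds
for Frobenius direct images \cite{sun08}
and for semistable local systems \cite{jp15}.
The estimate on $\bP^2$ is the simplest of those of
Dr\'ezet--Le Potier \cite{dlp85}.
The step for which we know no earlier source is Proposition \ref{prop:key}.

In Section \ref{sec:P3}, the plan of restricting a minimal counterexample
to a quadric comes from \cite{li19, kos23a}.
We carry it out with an elementary modification,
as in the restriction theorems of Bogomolov and Langer
(see \cite[Section 7.3]{hl10} and \cite[Section 5]{lan04}).

\subsection{Plan of the paper}
Section \ref{sec:pre} collects standard facts,
and Section \ref{sec:proj} studies $\pi_*E$.
The proof of Theorem \ref{thm:hyperintro} ends in Section \ref{sec:hyper}.
The last two sections are supplements:
Section \ref{sec:P3} treats $\bP^3$,
and Section \ref{sec:tilt} treats tilt-semistable objects.

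\begin{NaC}
The ground field $k$ is algebraically closed, of any characteristic.
\begin{itemize}
\item A sheaf $E \neq 0$ is \emph{semistable} if it is torsion free and
$\mu(G) \leq \mu(E)$ for all subsheaves $0 \neq G \subset E$.
We abbreviate Harder--Narasimhan to HN.
\item Subvarieties and finite covers are polarized by the pull-back of $H$,
again denoted by $H$. We write $E(m):=E \otimes \mcO(mH)$.
\item For $\beta, x \in \bR$, we put $\ch^\beta:=e^{-\beta H}\ch$
and $x_+:=\max\{x, 0\}$.
\end{itemize}
\end{NaC}

\section{Preliminaries} \label{sec:pre}
\subsection{Slope stability}
Let $(X, H)$ be a smooth polarized variety of dimension $n \geq 2$.
We work with the normalized discriminant
\[
\delta(E):=\mu(E)^2-2\xi(E).
\]
Twisting gives $\mu(E(m))=\mu(E)+m$ and $\delta(E(m))=\delta(E)$.
For $\beta \in \bR$, the vector
\[
v_\beta(E):=\frac{1}{H^n}\left(
H^n\ch_0^\beta(E),\ -H^{n-1}\ch_1^\beta(E),\ 2H^{n-2}\ch_2^\beta(E)
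\right)
\]
is additive in exact sequences. When $E$ has positive rank, we have
\begin{equation} \label{eq:v}
v_\beta(E)=\rk(E)\left(1,\ x,\ x^2-\delta(E)\right),
\qquad x=\beta-\mu(E).
\end{equation}

We need two standard facts.
The first is the Mehta--Ramanathan theorem,
which is valid in any characteristic,
in the case of a projective space.

\begin{thm}[{\cite{mr82}, \cite[Theorem 7.2.1]{hl10}}] \label{thm:mr}
If $E$ is a semistable sheaf on $\bP^{n+1}$, then $E|_X$ is semistable
for some smooth hypersurface $X \subset \bP^{n+1}$.
\end{thm}

Slopes and semistability also make sense on normal projective varieties,
and closed subsets of codimension at least two do not affect slopes.
With our normalization,
slopes are preserved by pull-back under finite surjective morphisms.

\begin{lem}[cf. {\cite[Lemma 3.2.2]{hl10}}] \label{lem:galois}
Let $\sigma \colon Y \to X$ be a finite surjective morphism
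of normal projective varieties such that $k(Y)/k(X)$ is Galois.
If $E$ is semistable on $X$, then $\sigma^*E$ modulo torsion is semistable.
\end{lem}
\begin{proof}
Its maximal destabilizing subsheaf $M$ is unique, hence Galois invariant.
By Galois descent for vector spaces, the generic fiber of $M$
comes from that of a saturated subsheaf $G \subset E$.
Outside codimension two, $M$ and $\sigma^*G$ are subbundles of $\sigma^*E$
with the same generic fiber, so they coincide.
Thus $\mu(M)=\mu(G) \leq \mu(E)$.
\end{proof}

\subsection{A periodic function}
Let $\gamma \colon \bR \to \bR$ be the function of period one with
\[
\gamma(t)=t(1-t) \qquad (t \in [0, 1]).
\]

\begin{lem} \label{lem:gamma}
The function $\gamma$ has the following properties.
\begin{enumerate}
\item We have $\gamma(s+t) \leq \gamma(s)+\gamma(t)$ for all $s, t \in \bR$.
\item For every integer $N>0$, the function
$x^2+\gamma(x)-2\sum_{m=-N}^{N}(m-x)_+$ is affine on $[-N, N]$.
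\end{enumerate}
\end{lem}
\begin{proof}
(1) We may take $s, t \in [0, 1]$.
Then $\gamma(s)+\gamma(t)-\gamma(s+t)$ equals $2st$ if $s+t \leq 1$,
and $2(1-s)(1-t)$ otherwise.

(2) The continuous function $x^2+\gamma(x)$ is affine of slope $2m+1$
on $[m, m+1]$ for each integer $m$.
So its slope jumps by $2$ at $m$, as does the slope of $2(m-x)_+$.
\end{proof}

\section{Projection arguments} \label{sec:proj}
Let $X=\{f=0\} \subset \bP^{n+1}$ be a smooth hypersurface
of degree $d$ and dimension $n \geq 2$.
The partial derivatives of $f$ do not all vanish identically.
Hence in general coordinates $x_0, \dots, x_n, z$
we have $\partial f/\partial z \neq 0$,
and after scaling, $f$ is monic of degree $d$ in $z$.
As $f$ is irreducible, the projection
\[
\pi \colon X \to \bP^n, \qquad
[x_0: \dots :x_n:z] \mapsto [x_0: \dots :x_n]
\]
is finite and separable of degree $d$, and $\pi^*H=H$.

In this section, $E$ is a semistable sheaf on $X$ of rank $r$ and slope $\mu$.
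Its direct image $\pi_*E$ is torsion free.
Sums over $i$ run from $0$ to $d-1$.

\begin{lem} \label{lem:chern}
We have $v_\mu(\pi_*E)=r\sum_i\left(1,\ i,\ i^2-\delta(E)\right)$.
\end{lem}
\begin{proof}
The Euler sequence and the normal bundle sequence give
\[
\td_X=\left(\frac{H}{1-e^{-H}}\right)^{n+2}\frac{1-e^{-dH}}{dH}
=\pi^*\td_{\bP^n} \cdot \frac{1}{d}\sum_i e^{-iH}.
\]
By Grothendieck--Riemann--Roch,
$\ch(\pi_*E)=\frac{1}{d}\sum_i \pi_*\ch(E(-i))$.
Since $H^n$ equals $d$ on $X$ and $1$ on $\bP^n$,
we get $v_\mu(\pi_*E)=\sum_i v_\mu(E(-i))$.
Now apply \eqref{eq:v}.
\end{proof}

\begin{lem} \label{lem:sub}
For every subsheaf $0 \neq G \subset \pi_*E$ and every integer $m$, we have
\[
\rk(G)\left(\mu(G)-\mu+m\right) \leq r\sum_i (m-i)_+.
\]
\end{lem}
\begin{proof}
Let $g \colon Y \to \bP^n$ be the normalization of $\bP^n$
in a Galois closure of $k(X)/k(\bP^n)$.
The $d$ embeddings of $k(X)$ into $k(Y)$ over $k(\bP^n)$ give Galois covers
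$\sigma_0, \dots, \sigma_{d-1} \colon Y \to X$ with $\pi\sigma_i=g$.
The sections $z_i:=\sigma_i^*z$ of $\mcO_Y(1)$
are the $d$ roots of $f$ as a polynomial in $z$.
Hence $W:=X \times_{\bP^n} Y$ is the divisor
\[
(z-z_0)(z-z_1) \cdots (z-z_{d-1})=0
\]
in the total space of $\mcO_Y(1)$.
Its component $\Gamma_i:=\{z=z_i\} \cong Y$ is the graph of $\sigma_i$.

Let $I_i \subset \mcO_W$ be the ideal generated by
$P_i:=(z-z_0) \cdots (z-z_{i-1})$, a section of $\mcO_W(i)$. Then
\begin{equation} \label{eq:filt}
\mcO_W=I_0 \supset I_1 \supset \dots \supset I_d=0, \qquad
I_i/I_{i+1} \cong \mcO_{\Gamma_i}(-i).
\end{equation}
Indeed, over a small affine open subset $\operatorname{Spec} A \subset Y$,
multiplication by the monic polynomial $P_i$
identifies $A[z]/(z-z_i)$ with $(P_i)/(P_{i+1})$.

Remove from $\bP^n$ a closed subset of codimension at least two,
and remove its preimages from $X$, $Y$ and $W$,
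so that $E$ and $G$ become locally free.
This does not affect slopes.
Tensor \eqref{eq:filt} with the pull-back $E_W$ of $E$,
and push forward along the finite map $W \to Y$.
Both operations are exact.
Since $\pi$ is affine, the direct image of $E_W$ is $g^*\pi_*E$.
We obtain a filtration of $g^*\pi_*E$ with quotients
\[
\sigma_0^*E, \quad \sigma_1^*E(-1), \quad \dots, \quad \sigma_{d-1}^*E(1-d).
\]

The induced filtration on $g^*G \subset g^*\pi_*E$
has quotients $G_i \subset \sigma_i^*E(-i)$.
Each non-zero $G_i$ has rank at most $r$,
and it has slope at most $\mu-i$ by Lemma \ref{lem:galois}. Therefore
\[
\rk(G)\left(\mu(G)-\mu+m\right)
=\sum_{G_i \neq 0}\rk(G_i)\left(\mu(G_i)-\mu+m\right)
\leq r\sum_i (m-i)_+. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:key}
Let $F_j$ be the HN factors of $\pi_*E$, and put
$r_j:=\rk(F_j)$ and $t_j:=\mu-\mu(F_j)$. Then $\sum_j r_j=rd$ and
\[
rd\,\delta(E) \geq \sum_j r_j\left(\delta(F_j)+\gamma(t_j)\right).
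\]
\end{prop}
\begin{proof}
By \eqref{eq:v} and Lemma \ref{lem:chern}, we have
\begin{gather}
\sum_j r_j=rd, \qquad \sum_j r_jt_j=r\sum_i i, \label{eq:first} \\
rd\,\delta(E)=\sum_j r_j\delta(F_j)+r\sum_i i^2-\sum_j r_jt_j^2.
\label{eq:second}
\end{gather}
For a function $\phi \colon \bR \to \bR$, consider the inequality
\begin{equation} \label{eq:phi}
\sum_j r_j\phi(t_j) \leq r\sum_i \phi(i).
\end{equation}
For affine $\phi$ it is an equality, by \eqref{eq:first}.
It also holds for $\phi(x)=(m-x)_+$, where $m$ is an integer.
To see this, apply Lemma \ref{lem:sub} to the step $G$ of the HN filtration
whose factors are the $F_j$ with $t_j<m$;
if there are none, the left hand side is zero.

By Lemma \ref{lem:gamma} (2) with $N$ large,
\eqref{eq:phi} then holds for $\phi(x)=x^2+\gamma(x)$.
As $\gamma$ vanishes at the integers, this says that
\[
r\sum_i i^2-\sum_j r_jt_j^2 \geq \sum_j r_j\gamma(t_j).
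\]
Substituting into \eqref{eq:second} completes the proof.
\end{proof}

\section{BG inequality on hypersurfaces} \label{sec:hyper}
For $\mu(E) \in [0, 1]$, the next statement is exactly
Theorem \ref{thm:hyperintro}.

\begin{thm} \label{thm:hyper}
Every semistable sheaf $E$ on a smooth hypersurface
$X \subset \bP^{n+1}$ of dimension $n \geq 2$ satisfies
\begin{equation} \label{eq:main}
\delta(E) \geq \gamma(\mu(E)).
\end{equation}
\end{thm}
\begin{proof}
Write $r$ and $\mu$ for the rank and the slope of $E$.
The following three steps prove the theorem by induction on $n$.

\smallskip
\emph{Step 1: \eqref{eq:main} holds on $\bP^2$.}
After a twist, we have $0 \leq \mu<1$.
By semistability, both $H^0(E(-1))=\Hom(\mcO(1), E)$ and
$H^2(E(-1))^\vee=\Hom(E, \mcO(-2))$ vanish.
Riemann--Roch gives
\[
0 \geq \chi(E(-1))=\frac{r}{2}\left(\mu^2+\mu-\delta(E)\right),
\]
so $\delta(E) \geq \mu+\mu^2 \geq \gamma(\mu)$.

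\smallskip
\emph{Step 2: if \eqref{eq:main} holds on $\bP^n$,
then it holds on every smooth hypersurface $X \subset \bP^{n+1}$.}
In the notation of Proposition \ref{prop:key},
the hypothesis and Lemma \ref{lem:gamma} (1) give
\[
\delta(F_j)+\gamma(t_j) \geq \gamma(\mu-t_j)+\gamma(t_j) \geq \gamma(\mu)
\]
for every $j$. The proposition now yields $\delta(E) \geq \gamma(\mu)$.

\smallskip
\emph{Step 3: if \eqref{eq:main} holds on every smooth hypersurface
in $\bP^{n+1}$, then it holds on $\bP^{n+1}$.}
Given a semistable sheaf $E$ on $\bP^{n+1}$,
choose $X$ as in Theorem \ref{thm:mr}.
Since $E$ is torsion free, we have $\ch(E|_X)=\ch(E)|_X$.
So $E$ has the same $\mu$ and $\delta$ as the semistable sheaf $E|_X$.
\end{proof}

\section{BG inequality on the projective space} \label{sec:P3}
On $\bP^3$ the bound \eqref{eq:main} can be doubled.
For $\mu(E) \in [0, 1]$, this is Theorem \ref{thm:P3intro}.

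\begin{thm} \label{thm:P3}
Every semistable sheaf $E$ on $\bP^3$ satisfies
$\delta(E) \geq 2\gamma(\mu(E))$.
\end{thm}
\begin{proof}
Suppose not. Among the counterexamples of least rank $r$,
choose $E$ with $\delta(E)$ least.
This is possible because $r^2\delta(E)=2rc_2-(r-1)c_1^2$ is an integer,
which is non-negative by Theorem \ref{thm:hyper}.
After a twist, $\mu:=\mu(E)=c/r$ for an integer $0 \leq c<r$.
Let $\iota \colon Q \hookrightarrow \bP^3$ be a general quadric,
so that $Q$ is smooth and $E|_Q$ is torsion free
\cite[Corollary 1.1.14]{hl10}.

We claim that $E|_Q$ is slope stable.
Otherwise it has a torsion free quotient $B$ of rank $0<\rho<r$
with $\mu(B) \leq \mu$.
Let $F_j$ be the HN factors of $E':=\ker(E \to \iota_*B)$,
and put $r_j:=\rk(F_j)$ and $t_j:=\mu-\mu(F_j)$.
Since $E(-2) \subset E' \subset E$ and $E$ is semistable,
we have $0 \leq t_j \leq 2$.
From $\ch(\iota_*B)=\iota_*\left(\ch(B)(1-H+\cdots)\right)$ we compute
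\[
v_\mu(E')=\left(r,\ 2\rho,\ -r\delta(E)+4\rho(1+\mu-\mu(B))\right).
\]
By \eqref{eq:v}, it follows that $\sum_j r_jt_j=2\rho$ and
\[
r\delta(E) \geq \sum_j r_j\left(\delta(F_j)-t_j^2\right)+4\rho
=\sum_j r_j\left(\delta(F_j)+t_j(2-t_j)\right).
\]
Hence $\delta(F_j) \leq \delta(E)-t_j(2-t_j)$ for some $j$.
As $t(2-t) \geq 2\gamma(t)$ on $[0, 2]$, Lemma \ref{lem:gamma} (1) gives
\[
\delta(F_j)<2\gamma(\mu)-2\gamma(t_j) \leq 2\gamma(\mu(F_j)).
\]
So $F_j$ is a counterexample, and $F_j=E'$ by the choice of $r$.
But then $t_j=2\rho/r$ lies in $(0, 2)$, so $\delta(F_j)<\delta(E)$.
This contradiction proves the claim.

By the claim and Serre duality,
$\Hom(E|_Q, E|_Q)=k$ and $\Ext^2(E|_Q, E|_Q)=0$.
Riemann--Roch on $Q$ now gives
\[
1 \geq \chi(E|_Q, E|_Q)=r^2-2r^2\delta(E)>r^2-4c(r-c)=(r-2c)^2.
\]
The two sides of the strict inequality are integers
of the same parity as $r$, so they differ by at least $2$.
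This is impossible, since $(r-2c)^2 \geq 0$.
\end{proof}

\section{Tilt-semistable objects} \label{sec:tilt}
In \cite[Theorems 4.3 and 5.1]{kos23a},
the inequalities are also stated for tilt-semistable objects.
This form follows from the case of sheaves, using only the definitions.

Recall that the abelian category $\Coh^0(X)$ consists of the objects
$E \in D^b(\Coh(X))$ with cohomology in degrees $-1$ and $0$ such that
\begin{itemize}
\item $\mcH^{-1}(E)$ is torsion free,
and its HN factors have slope at most $0$;
\item the HN factors of $\mcH^0(E)$ modulo torsion have positive slope.
\end{itemize}
For $\alpha>0$, the tilt-slope on this category is
\[
\nu_{0, \alpha}:=\frac{H^{n-2}\ch_2-\alpha H^n\ch_0}{H^{n-1}\ch_1},
\]
with value $+\infty$ when the denominator vanishes.
A $\nu_{0, \alpha}$-semistable object $E$ satisfies
$\nu_{0, \alpha}(E) \leq \nu_{0, \alpha}(V)$
for every non-zero quotient $V$ of $E$ in $\Coh^0(X)$.

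\begin{cor} \label{cor:tilt}
The inequalities of Theorems \ref{thm:hyperintro} and \ref{thm:P3intro}
hold for all $\nu_{0, \alpha}$-semistable objects $E$
with $\ch_0(E) \neq 0$ and $\mu(E) \in [0, 1]$, for any $\alpha>0$.
\end{cor}
\begin{proof}
Let $h(t)$ be $t^2-t/2$ or $3t^2/2-t$, respectively.
Put $F:=\mcH^{-1}(E)$ and $T:=\mcH^0(E)$, so that
$\ch(E)=\ch(T)-\ch(F)$ and $H^{n-1}\ch_1(F) \leq 0 \leq H^{n-1}\ch_1(T)$.

If $\mu(E)=0$, both of these degrees vanish.
Then $T$ is supported in codimension at least two,
so $H^{n-2}\ch_2(T) \geq 0$,
and $F$ is semistable of slope zero.
Hence $\xi(E) \leq \xi(F) \leq h(0)$.

If $\mu(E)>0$, then $\rk(T) \geq \ch_0(E)>0$ and $\mu(T) \leq \mu(E)$.
The last HN factor $V$ of $T$ modulo torsion
is a quotient of $E$ in $\Coh^0(X)$, and $0<\mu(V) \leq \mu(E)$.
The function $(h(t)-\alpha)/t$ is increasing for $t>0$. Therefore
\[
\frac{\xi(E)-\alpha}{\mu(E)}
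\leq \frac{\xi(V)-\alpha}{\mu(V)}
\leq \frac{h(\mu(V))-\alpha}{\mu(V)}
\leq \frac{h(\mu(E))-\alpha}{\mu(E)},
\]
which gives $\xi(E) \leq h(\mu(E))$.
\end{proof}

\end{document}
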